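\documentclass[preprint]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pn}[thm]{Proposition}
\newdefinition{dn}{Definition}
\newproof{pf}{Proof}

\newcommand{\set}[2]{\{\,#1 \mid #2\,\}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\Gone}{\textup{(G)}}
\newcommand{\Gtwo}{\textup{(G$_2$)}}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{A Two-Point Collins--Roscoe Condition Captures Point-Countable Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The point-countable base problem of Collins, Reed, Roscoe and Rudin asks whether every space satisfying open~(G) has a point-countable base. In such a space each point $y$ carries countably many open sets so that, whenever $x$ lies in an open set $U$, all $y$ near $x$ carry a set $W$ with $x \in W \subseteq U$. A two-point version of this condition is presented, in which $x$ may vary over the same neighbourhood as $y$. It is shown to hold exactly in the spaces with a point-countable base.

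For spaces satisfying the original condition it is shown that the least order of a base is never an infinite successor cardinal. The problem thus has a positive answer for spaces with a base of order less than $\aleph_\omega$. Positive answers are also derived for $\gamma$-spaces and for unions of fewer than $\aleph_\omega$ subspaces with point-countable bases. All results are theorems of ZFC and put no bound on the density of the space. The problem is not settled in full: what remains are bases whose order is weakly inaccessible or singular of countable cofinality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

In 1984, Collins and Roscoe~\cite{cr84} isolated a feature of metric spaces that can be stated without distances. If $x$ lies in an open set $U$, then each point $y$ sufficiently close to $x$ is the centre of a ball of rational radius that contains $x$ and is contained in $U$. A space satisfies \emph{open~(G)} if its points $y$ can be equipped with countable families $\WWW(y)$ of open sets that behave like these balls. Collins, Reed, Roscoe and Rudin~\cite{crrr85} proved that a $T_1$-space is metrisable exactly if the families can be chosen as decreasing sequences of neighbourhoods.

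A point-countable base gives rise to such families as well: let $\WWW(y)$ consist of the basic sets containing $y$. The \emph{point-countable base problem}, raised in \cite{crrr85} and listed as Problem~378 in \cite{crr90}, asks for the converse. The difficulty is one of agreement. With a base, all points near $x$ witness the relation $x \in U$ by the same set. Under open~(G) each of them has its own witness.

The answer is known to be positive for spaces of density at most $\aleph_1$ and for semi-stratifiable spaces, by work of Moody, Reed, Roscoe and Collins~\cite{mrrc91,crr90}, and for subspaces of linearly ordered spaces, by a theorem of Gruenhage~\cite{gr92}. Moreover, several consequences of having a point-countable base already follow from open~(G). Such spaces are hereditarily meta-Lindel\"of~\cite{mrrc91,crr90}, and they are $D$-spaces~\cite{gr06}.

In this paper we present a method of making nearby points agree that works at every density. It has two main consequences.

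The first is a characterisation. Open~(G) demands a neighbourhood $V$ of $x$ such that every $y \in V$ has a witness for $x \in U$. We consider the two-point condition that every $y \in V$ has a witness for $z \in U$, for every $z \in V$. The witness may depend on both $y$ and $z$, and different points need not have any witness in common. We show that this condition is equivalent to the existence of a point-countable base (Theorem~\ref{tm-two}).

The second concerns open~(G) itself. If such a space has a base in which each point lies in at most $\kappa^+$ members, then it has one in which each point lies in at most $\kappa$ members (Theorem~\ref{tm-gap}). In particular, a base of order $\aleph_n$ can be replaced by a point-countable one. The density theorem of \cite{mrrc91} is the special case in which the whole base has size $\aleph_1$.

These results fall short of a full solution, since we cannot lower the order of a base across every limit cardinal. They do solve the problem for several classes of spaces of unrestricted density, among them the $\gamma$-spaces of Hodel~\cite{ho72}.

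Some of the ingredients are classical. Passing to the first member of a well-ordered cover that contains a given point is the device of Stone's paracompactness theorem~\cite{st48}, and Lemma~\ref{lem-refine} is the known meta-Lindel\"of argument in indexed form. Lemma~\ref{lem-base}(\ref{lem-base-3}) corresponds to the criterion in terms of pointed open covers given in \cite{crr90}. The last step in the proof of Theorem~\ref{tm-gap} rests on the same counting of initial segments as the density theorem. The new tool is the selection result in Section~\ref{sec-search}.

The paper is arranged as follows. Section~\ref{sec-basic} fixes the terminology and collects elementary facts. In Section~\ref{sec-search} search schemes are introduced and the selection result is derived. It is applied to the two-point condition in Section~\ref{sec-two} and to open~(G) in Section~\ref{sec-one}. Section~\ref{sec-other} deals with particular classes of spaces and with the form of a minimal counterexample. The Conclusion describes what is left open.

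\section{Condition (G): basic definitions and results}\label{sec-basic}

Throughout, $X$ is a topological space, $\OOO(X)$ is the set of its open subsets, and $\kappa, \lambda$ are infinite cardinals. No separation axiom is assumed. A statement holds \emph{for all $y$ near $x$} if it holds for all $y$ in some neighbourhood of $x$. Note that it then holds for $y = x$.

A family of sets has \emph{order at most $\kappa$} if no point lies in more than $\kappa$ of its members. The \emph{point-weight} $\pw(X)$ is the least infinite $\kappa$ such that $X$ has a base of order at most $\kappa$. Thus, $X$ has a point-countable base exactly if $\pw(X) = \aleph_0$.

A \emph{$\kappa$-assignment into} a set $E$ is a map $A$ associating with each $x \in X$ a subset $A(x)$ of $E$ of size at most $\kappa$.

\begin{dn}\label{dn-G}
A \emph{$\kappa$-system} on $X$ is a $\kappa$-assignment $\WWW$ into the power set $\PPP(X)$. It is \emph{open} if all members of all $\WWW(y)$ are open. For $U \subseteq X$ and $y \in X$ set
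\[
U^y = \bigcup \set{W \in \WWW(y)}{W \subseteq U}.
\]
We consider the following two conditions on $\WWW$.
\begin{enumerate}
\item[\Gone] For every open $U$, each $x \in U$ has an open neighbourhood $V$ such that $x \in U^y$, for all $y \in V$.
\item[\Gtwo] For every open $U$, each $x \in U$ has an open neighbourhood $V$ such that $z \in U^y$, for all $y, z \in V$.
\end{enumerate}
The space $X$ \emph{satisfies (G)} if it has an $\aleph_0$-system with Property~\Gone. It \emph{satisfies open~(G)} if this system can be chosen open.
\end{dn}

In the literature the members of $\WWW(y)$ are often required to contain $y$. We do not need this assumption. The systems obtained from bases do satisfy it, so all results below hold under either convention.

Clearly, \Gtwo\ implies \Gone, and both conditions pass to subspaces by taking traces. For an open system they are related as separate and joint continuity are. Condition~\Gone\ says that each $(x,x)$ with $x \in U$ is interior to $\set{(y,z)}{z \in U^y}$ in either variable separately, and \Gtwo\ says that it is an interior point of this set in $X \times X$.

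\begin{dn}\label{dn-lsc}
An assignment $f$ into $E$ is \emph{lower semicontinuous (l.s.c.)} if $\set{x \in X}{e \in f(x)}$ is open, for every $e \in E$. For an arbitrary assignment $A$ into $E$ let
\[
A^\circ(x) = \set{e \in E}{e \in A(y) \text{, for all $y$ near $x$}}.
\]
\end{dn}

So, $A^\circ(x)$ consists of the values on which the points near $x$ agree.

\begin{lem}\label{lem-lsc}
\begin{enumerate}
\item\label{lem-lsc-1} If $A$ is a $\kappa$-assignment, then $A^\circ$ is an l.s.c.\ $\kappa$-assignment.
\item\label{lem-lsc-2} The pointwise union of at most $\kappa$ l.s.c.\ $\kappa$-assignments is an l.s.c.\ $\kappa$-assignment.
\item\label{lem-lsc-3} If $g$ is an l.s.c.\ $\kappa$-assignment into $D$ and $f_d$ is an l.s.c.\ $\kappa$-assignment into $E$, for each $d \in D$, then
\[
x \mapsto \bigcup \set{f_d(x)}{d \in g(x)}
\]
is an l.s.c.\ $\kappa$-assignment into $E$.
\end{enumerate}
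\end{lem}
\begin{pf}
(\ref{lem-lsc-1}) We have that $A^\circ(x) \subseteq A(x)$, and $\set{x}{e \in A^\circ(x)}$ is the interior of $\set{y}{e \in A(y)}$. Statement~(\ref{lem-lsc-2}) is immediate. In (\ref{lem-lsc-3}) the values have size at most $\kappa \cdot \kappa = \kappa$, and the set of points to which $e$ is assigned is
\[
\bigcup_{d \in D} \bigl( \set{x}{d \in g(x)} \cap \set{x}{e \in f_d(x)} \bigr),
\]
which is open.
\end{pf}

Constant assignments are l.s.c. Hence, Statement~(\ref{lem-lsc-3}) applies in particular if the $f_d$ do not depend on $x$.

An assignment $b$ into $\OOO(X)$ is \emph{basic at $x$} if for every open $U$ with $x \in U$ there is some $B \in b(x)$ so that $x \in B \subseteq U$.

\begin{lem}\label{lem-base}
\begin{enumerate}
\item\label{lem-base-1} If $\pw(X) \le \kappa$, then some l.s.c.\ $\kappa$-assignment is basic at every point of $X$.
\item\label{lem-base-2} If an l.s.c.\ $\kappa$-assignment is basic at every point of a subspace $Y$ of $X$, then $\pw(Y) \le \kappa$.
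\item\label{lem-base-3} Let $\WWW$ be an open $\kappa$-system with Property~\Gone\ and $g$ an l.s.c.\ $\kappa$-assignment into $X$. Then
\[
b_g(x) = \bigcup \set{\WWW(d)}{d \in g(x)}
\]
defines an l.s.c.\ $\kappa$-assignment into $\OOO(X)$ that is basic at every $x$ with $x \in \overline{g(x)}$.
\end{enumerate}
\end{lem}
\begin{pf}
(\ref{lem-base-1}) For a base $\BBB$ of order at most $\kappa$, assign $\set{B \in \BBB}{x \in B}$ to $x$.

(\ref{lem-base-2}) Let $b$ be the assignment. For open $B$ set $B' = \set{y \in B \cap Y}{B \in b(y)}$. These sets are open in $Y$, and a point $y$ can lie in $B'$ only if $B \in b(y)$. So, they form a family of order at most $\kappa$. If $x \in Y$ and $B \in b(x)$ with $x \in B \subseteq U$, then $x \in B' \subseteq U$. Thus, the family is a base of $Y$.

(\ref{lem-base-3}) The first assertion follows with Lemma~\ref{lem-lsc}(\ref{lem-lsc-3}). Let $x \in \overline{g(x)}$ and let $U$ be an open neighbourhood of $x$. The neighbourhood $V$ provided by \Gone\ contains some $d \in g(x)$. Then $x \in U^d$, as required.
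\end{pf}

The next lemma allows us to choose members of an open cover in a lower semicontinuous way.

\begin{lem}\label{lem-refine}
Let $X$ have a $\kappa$-system with Property~\Gone\ and let $(V_i)_{i \in I}$ be a family of open sets. Then there is an l.s.c.\ $\kappa$-assignment $r$ into $I$ such that for all $x \in X$:
\begin{enumerate}
\item\label{lem-refine-1} If $i \in r(x)$, then $x \in V_i$.
\item\label{lem-refine-2} If $x \in \bigcup_{i \in I} V_i$, then $r(x) \neq \emptyset$.
\end{enumerate}
\end{lem}
\begin{pf}
Let $\WWW$ be the system and well-order $I$. If a set $W$ is contained in some $V_i$, let $i(W)$ be the least such index. Set
\begin{gather*}
A(y) = \set{i(W)}{W \in \WWW(y) \text{ and $i(W)$ is defined}}, \\
r(x) = \set{i \in A^\circ(x)}{x \in V_i}.
\end{gather*}
Then $r$ is an l.s.c.\ $\kappa$-assignment satisfying (\ref{lem-refine-1}). For (\ref{lem-refine-2}) let $i$ be least with $x \in V_i$. For all $y$ near $x$ there is some $W \in \WWW(y)$ with $x \in W \subseteq V_i$. Since $x \in W$, no earlier member of the family contains $W$, that is, $i(W) = i$. Hence, $i \in r(x)$.
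\end{pf}

\section{Search schemes}\label{sec-search}

Suppose that we want to hit a target set $G$, which depends on the point $x$, by an l.s.c.\ assignment. It is often easy to do so with the help of a parameter that already lies in $G$. In this section we give a condition under which the parameter can be dispensed with, however many possible parameters there are.

\begin{dn}\label{dn-scheme}
A \emph{$\kappa$-search scheme} over $X$ is a triple $(E, (f_d)_{d \in E}, \SSS)$, where $E$ is a set, each $f_d$ is an l.s.c.\ $\kappa$-assignment into $E$, and $\SSS$ is a $\kappa$-assignment into $\PPP(E)$. Let $x \in X$ and $G \subseteq E$.
\begin{enumerate}
\item An element $e \in E$ is \emph{secured in $G$ at $x$} if for all $y$ near $x$ there is some $S \in \SSS(y)$ with $e \in S \subseteq G$.
\item The set $G$ is \emph{recurrent at $x$} if it is not empty and, for every $d \in G$, some element of $f_d(x)$ is secured in $G$ at $x$.
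\end{enumerate}
\end{dn}

Note that $\SSS$ is not required to be lower semicontinuous.

Given a search scheme, $c \in E$ and $x \in X$, let $h_c(x)$ be the smallest subset of $E$ that contains $c$ and includes $f_d(x)$ whenever it contains $d$.

\begin{lem}\label{lem-hull}
For every $c \in E$, $h_c$ is an l.s.c.\ $\kappa$-assignment.
\end{lem}
\begin{pf}
Set $h^0_c(x) = \{c\}$ and $h^{n+1}_c(x) = \bigcup \set{f_d(x)}{d \in h^n_c(x)}$. Then $h_c(x) = \bigcup_{n} h^n_c(x)$. Now apply Lemma~\ref{lem-lsc}(\ref{lem-lsc-3},\ref{lem-lsc-2}).
\end{pf}

As we will see next, the first starting point from which a recurrent set can be reached is recognised by all points near $x$.

\begin{pn}\label{pn-select}
Let $X$ have a $\kappa$-system with Property~\Gone\ and let $(E, (f_d)_{d \in E}, \SSS)$ be a $\kappa$-search scheme over $X$. Then there is an l.s.c.\ $\kappa$-assignment $g$ into $E$ such that for all $x \in X$ and $G \subseteq E$,
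\[
\text{$G$ is recurrent at $x$} \Longrightarrow g(x) \cap G \neq \emptyset.
\]
\end{pn}
\begin{pf}
Let $\WWW$ be the system and well-order $E$. For $Q \subseteq X$ and $S \subseteq E$ let $m(Q,S)$ be the least $c \in E$ with
\begin{equation}\label{eq-m}
(\exists e \in S)(\forall z \in Q)\, e \in h_c(z),
\end{equation}
provided that there is such an element. Set
\begin{gather*}
C(y) = \set{m(Q,S)}{Q \in \WWW(y),\ S \in \SSS(y) \text{ and $m(Q,S)$ is defined}}, \\
g(x) = \bigcup \set{h_c(x)}{c \in C^\circ(x)}.
\end{gather*}
Then $C$ is a $\kappa$-assignment. By Lemmas~\ref{lem-lsc} and \ref{lem-hull}, $g$ is an l.s.c.\ $\kappa$-assignment.

Assume that $G$ is recurrent at $x$. Since $G$ is not empty and $d \in h_d(x)$, for all $d$, there is a least $c \in E$ with $h_c(x) \cap G \neq \emptyset$. It suffices to show that $c \in C^\circ(x)$.

Choose $d \in h_c(x) \cap G$ and then $e \in f_d(x)$ so that $e$ is secured in $G$ at $x$. We have that $e \in h_c(x)$. Hence,
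\[
P = \set{z \in X}{e \in h_c(z)}
\]
is an open neighbourhood of $x$. By \Gone\ and the choice of $e$, for all $y$ near $x$ there are $Q \in \WWW(y)$ and $S \in \SSS(y)$ with
\[
x \in Q \subseteq P \quad\text{and}\quad e \in S \subseteq G.
\]
For such $Q$ and $S$ the element $c$ satisfies (\ref{eq-m}). So, $c' = m(Q,S)$ is defined and $c' \le c$. On the other hand, as $x \in Q$, the set $h_{c'}(x)$ meets $S$ and therefore $G$. By the minimality of $c$ we obtain that $c \le c'$. Thus, $c = m(Q,S) \in C(y)$, for all $y$ near $x$.
\end{pf}

\section{The two-point condition}\label{sec-two}

In this section let $\WWW$ be an open $\kappa$-system with Property~\Gtwo. For open sets $V$ and $W$ define
\[
V \prec W \Longleftrightarrow V \neq \emptyset \wedge (\forall y \in V)\, V \subseteq W^y.
\]
Then $V \prec W$ implies that $V \subseteq W$, and \Gtwo\ says that every open set $W$ is the union of the sets $V \prec W$.

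For open $W$ let $I_W$ be the set of all pairs $(V', V)$ with $V' \prec V \prec W$. Applying \Gtwo\ twice we see that the first components of these pairs cover $W$. Let $r_W$ be the assignment into $I_W$ which Lemma~\ref{lem-refine} provides for the family $(V')_{(V',V) \in I_W}$. Moreover, choose a point $p(V')$ in every nonempty open set $V'$. For $d, x \in X$ set
\[
f_d(x) = \set{p(V')}{(V', V) \in r_W(x) \text{, for some $V$ and some $W \in \WWW(d)$}}.
\]
By Lemma~\ref{lem-lsc}, $(X, (f_d)_{d \in X}, \WWW)$ is a $\kappa$-search scheme.

\begin{lem}\label{lem-rec}
Let $U$ be open and $x \in U$. Then $G = \set{d \in X}{x \in U^d}$ is recurrent at $x$.
\end{lem}
\begin{pf}
We have that $x \in G$. Let $d \in G$. Then there is some $W \in \WWW(d)$ with $x \in W \subseteq U$. By Lemma~\ref{lem-refine} there is a pair $(V', V) \in r_W(x)$, and $x \in V'$. Set $e = p(V')$. Then $e \in f_d(x)$.

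Since $x \in V$ and $V \prec W$, we obtain that $x \in W^z \subseteq U^z$, for all $z \in V$. This means that $V \subseteq G$. Now, let $y \in V'$. As $e \in V'$ and $V' \prec V$, there is some $S \in \WWW(y)$ with $e \in S \subseteq V \subseteq G$. Because $V'$ is a neighbourhood of $x$, it follows that $e$ is secured in $G$ at $x$.
\end{pf}

We arrive at the announced characterisation.

\begin{thm}\label{tm-two}
A space $X$ has a base of order at most $\kappa$ if, and only if, it has an open $\kappa$-system with Property~\Gtwo. In particular, $X$ has a point-countable base if, and only if, it has an open $\aleph_0$-system with Property~\Gtwo.
\end{thm}
\begin{pf}
If $\BBB$ is a base of order at most $\kappa$, set $\WWW(y) = \set{B \in \BBB}{y \in B}$. Given $x \in U$, any $V \in \BBB$ with $x \in V \subseteq U$ is as required in \Gtwo.

Conversely, let $\WWW$ be an open $\kappa$-system with Property~\Gtwo. Apply Proposition~\ref{pn-select} to the above scheme and let $g$ be the resulting assignment. If $U$ is open and $x \in U$, then by Lemma~\ref{lem-rec} there is some $d \in g(x)$ with $x \in U^d$. So, the l.s.c.\ $\kappa$-assignment $b_g$ of Lemma~\ref{lem-base}(\ref{lem-base-3}) is basic at every point. With Lemma~\ref{lem-base}(\ref{lem-base-2}) we gain that $\pw(X) \le \kappa$.
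\end{pf}

Openness of the system cannot be omitted. In a countable space the finite sets containing $y$ form a system with Property~\Gtwo, and such a space need not even be first countable.

\section{The one-point condition}\label{sec-one}

We now return to the original condition. Throughout this section $\WWW$ is an open $\kappa$-system on $X$ with Property~\Gone. The proof of Lemma~\ref{lem-rec} is no longer available. However, if the targets are final segments of an ordinal, linearity of the order can take the place of \Gtwo.

\begin{lem}\label{lem-bound}
Let $\tau > \kappa$ be a regular cardinal and $\rho$ a map from the nonempty open sets to $\tau$ so that $Q \subseteq Q'$ implies $\rho(Q) \ge \rho(Q')$. Then there is an l.s.c.\ $\kappa$-assignment $g$ into $\tau$ such that for every $x \in X$ and every open neighbourhood $U$ of $x$,
\[
(\exists \alpha \in g(x))\, \alpha \ge \rho(U).
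\]
\end{lem}
\begin{pf}
For $\gamma, \beta < \tau$ let $V(\gamma, \beta)$ be the interior of
\[
\set{y \in X}{\gamma \le \rho(Q) \le \beta \text{, for some nonempty $Q \in \WWW(y)$}}.
\]
Let $r_\gamma$ be the assignment which Lemma~\ref{lem-refine} provides for $(V(\gamma,\beta))_{\beta < \tau}$. Writing $[\alpha, \tau)$ for the set of ordinals $\xi$ with $\alpha \le \xi < \tau$, set
\[
f_\gamma(x) = \{\gamma\} \cup r_\gamma(x) \quad\text{and}\quad \SSS(y) = \set{[\rho(Q), \tau)}{\emptyset \neq Q \in \WWW(y)}.
\]
Then $(\tau, (f_\gamma)_{\gamma < \tau}, \SSS)$ is a $\kappa$-search scheme. Because of Proposition~\ref{pn-select} it suffices to show that $G = [\rho(U), \tau)$ is recurrent at $x$, for every open neighbourhood $U$ of $x$. Obviously, $G$ is not empty. Let $\gamma \in G$.

Assume first that $\rho(Q) \le \gamma$, for all open neighbourhoods $Q$ of $x$. For all $y$ near $x$ there is some $Q \in \WWW(y)$ with $x \in Q \subseteq U$. Then $\rho(U) \le \rho(Q) \le \gamma$ and hence $\gamma \in [\rho(Q), \tau) \subseteq G$. So, $\gamma$ itself is secured in $G$ at $x$.

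Next, assume that $\gamma < \rho(U')$, for some open neighbourhood $U'$ of $x$. Let
\[
\delta = \sup \set{\rho(Q)}{x \in Q \in \WWW(x)}.
\]
Since $\tau$ is regular and greater than $\kappa$, we have that $\delta < \tau$. By \Gone, every open neighbourhood of $x$ contains some $Q$ with $x \in Q \in \WWW(x)$. Therefore, $\delta$ bounds the values of $\rho$ on all open neighbourhoods of $x$. For all $y$ near $x$ there is some $Q \in \WWW(y)$ with $x \in Q \subseteq U'$, and then $\gamma \le \rho(Q) \le \delta$. This shows that $x \in V(\gamma, \delta)$.

By Lemma~\ref{lem-refine} there is thus some $\beta \in r_\gamma(x)$, and $x \in V(\gamma, \beta)$. The latter means that for all $y$ near $x$ there is a nonempty $Q \in \WWW(y)$ with $\gamma \le \rho(Q) \le \beta$. It follows that $\beta \in [\rho(Q), \tau) \subseteq G$. So, $\beta$ is an element of $f_\gamma(x)$ that is secured in $G$ at $x$.
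\end{pf}

This allows us to break up a large assignment into small ones. It is essential that their number does not depend on the size of $E$.

\begin{pn}\label{pn-decomp}
Let $\lambda \ge \kappa$ and let $f$ be an l.s.c.\ $\lambda$-assignment into a set $E$. Then there are l.s.c.\ $\kappa$-assignments $f_\xi$ $(\xi < \lambda)$ into $E$ such that for all $x \in X$,
\[
f(x) \subseteq \bigcup_{\xi < \lambda} f_\xi(x).
\]
\end{pn}
\begin{pf}
We proceed by induction on $|E|$. If $|E| \le \lambda$, constant assignments with at most one element will do. Otherwise, let $\tau = \cf |E|$ and write $E$ as the union of an increasing sequence $(E_\alpha)_{\alpha < \tau}$ of sets of smaller size. Each map $x \mapsto f(x) \cap E_\alpha$ is an l.s.c.\ $\lambda$-assignment into $E_\alpha$. By the induction hypothesis there are l.s.c.\ $\kappa$-assignments $f_{\alpha,\xi}$ so that for all $x \in X$,
\[
f(x) \cap E_\alpha \subseteq \bigcup_{\xi < \lambda} f_{\alpha,\xi}(x).
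\]
If $\tau \le \lambda$, there are only $\lambda$ pairs $(\alpha, \xi)$ and we are done.

Suppose that $\tau > \lambda$. For nonempty open $Q$ the set $\bigcap_{y \in Q} f(y)$ has at most $\lambda$ elements. As $\tau$ is regular, it is contained in some $E_\alpha$. Let $\rho(Q)$ be the least such $\alpha$. When $Q$ shrinks, the intersection grows. So, Lemma~\ref{lem-bound} applies to $\rho$. With the assignment $g$ obtained there, set
\[
f_\xi(x) = \bigcup \set{f_{\alpha,\xi}(x)}{\alpha \in g(x)}.
\]
By Lemma~\ref{lem-lsc}(\ref{lem-lsc-3}) these are l.s.c.\ $\kappa$-assignments.

Let $e \in f(x)$. Then $U = \set{y \in X}{e \in f(y)}$ is an open neighbourhood of $x$ and $e \in E_{\rho(U)}$. Choose $\alpha \in g(x)$ with $\alpha \ge \rho(U)$. It follows that $e \in f(x) \cap E_\alpha$. Hence, $e \in f_{\alpha,\xi}(x) \subseteq f_\xi(x)$, for some $\xi < \lambda$.
\end{pf}

In the next step we convert basic sets into points for which all nearby points have a witness.

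\begin{lem}\label{lem-star}
For every l.s.c.\ $\lambda$-assignment $b$ into $\OOO(X)$ there is an l.s.c.\ $\lambda$-assignment $b^*$ into $X$ with the following property. If $b$ is basic at $x$ and $U$ is an open neighbourhood of $x$, then there is some $e \in b^*(x)$ such that $e \in U^y$, for all $y$ near $x$.
\end{lem}
\begin{pf}
For open sets $V, W$ let
\[
Z(V,W) = \set{z \in X}{(\forall y \in V)\, z \in W^y},
\]
and choose a point $p(V,W)$ in this set whenever it is not empty. Define
\[
b^*(x) = \set{p(V,W)}{V, W \in b(x) \wedge Z(V,W) \neq \emptyset}.
\]
Two applications of Lemma~\ref{lem-lsc}(\ref{lem-lsc-3}) show that $b^*$ is an l.s.c.\ $\lambda$-assignment.

Let $b$ be basic at $x$ and choose $W \in b(x)$ with $x \in W \subseteq U$. By \Gone\ there is some $V \in b(x)$ such that $x \in V$ and $x \in W^y$, for all $y \in V$. Then $x \in Z(V,W)$. So, $e = p(V,W)$ is defined and belongs to $b^*(x)$. Moreover, $e \in W^y \subseteq U^y$, for all $y \in V$.
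\end{pf}

We can now lower the order of a base.

\begin{thm}\label{tm-gap}
Let $X$ have an open $\kappa$-system with Property~\Gone. If $X$ has a base of order at most $\kappa^+$, then it has a base of order at most $\kappa$.
\end{thm}
\begin{pf}
By Lemma~\ref{lem-base}(\ref{lem-base-1}) there is an l.s.c.\ $\kappa^+$-assignment $b$ that is basic at every point. Let $b^*$ be as in Lemma~\ref{lem-star}. Proposition~\ref{pn-decomp} supplies l.s.c.\ $\kappa$-assignments $f_\xi$ $(\xi < \kappa^+)$ into $X$ with $b^*(x) \subseteq \bigcup_\xi f_\xi(x)$, for all $x$.

For $Q, S \subseteq X$ let $\xi(Q,S)$ be the least $\xi < \kappa^+$ with
\[
(\exists e \in S)(\forall z \in Q)\, e \in f_\xi(z),
\]
if there is one. Let $C(y)$ be the set of all ordinals $\eta$ such that $\eta \le \xi(Q,S)$, for some $Q, S \in \WWW(y)$ for which $\xi(Q,S)$ is defined. Since every ordinal below $\kappa^+$ has at most $\kappa$ predecessors, $C$ is a $\kappa$-assignment. Hence,
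\[
g(x) = \bigcup \set{f_\eta(x)}{\eta \in C^\circ(x)}
\]
defines an l.s.c.\ $\kappa$-assignment into $X$. Because of Lemma~\ref{lem-base}(\ref{lem-base-3},\ref{lem-base-2}) it remains to show that $x \in \overline{g(x)}$, for all $x \in X$.

Let $U$ be an open neighbourhood of $x$. By the choice of $b^*$ there are $\xi < \kappa^+$ and $e \in f_\xi(x)$ so that $e \in U^y$, for all $y$ near $x$. In particular, $e \in U$. So, there is a least $\eta$ with $f_\eta(x) \cap U \neq \emptyset$. For all $y$ near $x$ we find $Q, S \in \WWW(y)$ such that
\[
x \in Q \subseteq \set{z \in X}{e \in f_\xi(z)} \quad\text{and}\quad e \in S \subseteq U.
\]
Then $\xi(Q,S)$ is defined. As $x \in Q$, the set $f_{\xi(Q,S)}(x)$ meets $S$ and hence $U$. Consequently, $\eta \le \xi(Q,S)$, that is, $\eta \in C(y)$. This shows that $\eta \in C^\circ(x)$. Thus, $g(x)$ includes $f_\eta(x)$ and therefore meets $U$.
\end{pf}

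An $\aleph_0$-system is a $\kappa$-system, for every $\kappa$. So, we obtain:

\begin{cor}\label{cor-gap}
Let $X$ satisfy open~\Gone. Then $\pw(X)$ is not a successor cardinal. In particular, if $X$ has a base of order at most $\aleph_n$, for some $n < \omega$, then $X$ has a point-countable base.
\end{cor}

\section{Other kinds of spaces}\label{sec-other}

In this section the preceding results are used to answer the point-countable base problem for several classes of spaces.

\subsection{\texorpdfstring{$\gamma$}{gamma}-spaces}\label{ssec-gamma}

A \emph{neighbournet} is a map $N$ associating with each $x \in X$ an open neighbourhood $N(x)$. For $A \subseteq X$ set $N[A] = \bigcup \set{N(a)}{a \in A}$.

\begin{dn}\label{dn-gamma}
A set $\NNN$ of neighbournets is a \emph{$\gamma$-family} if for every open $U$ and every $x \in U$ there is some $N \in \NNN$ with $N[N(x)] \subseteq U$.
\end{dn}

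Every $\gamma$-space in the sense of Hodel~\cite{ho72} has a countable $\gamma$-family. The class of $\gamma$-spaces contains the quasi-metrisable spaces and is strictly larger, as was shown by Fox~\cite{fo82}. In the presence of a small $\gamma$-family even the openness of the system becomes superfluous.

\begin{pn}\label{pn-gamma}
Let $X$ have a $\gamma$-family of size at most $\kappa$ and a $\kappa$-system with Property~\Gone. Then $\pw(X) \le \kappa$.
\end{pn}
\begin{pf}
Let $\NNN$ be the family and $\WWW$ the system. Then
\[
\WWW'(y) = \set{N[W]}{N \in \NNN \wedge W \in \WWW(y)}
\]
defines an open $\kappa$-system. By Theorem~\ref{tm-two} it suffices to verify \Gtwo\ for $\WWW'$.

Let $U$ be open, $x \in U$, and $N \in \NNN$ with $N[N(x)] \subseteq U$. By \Gone\ there is an open $V$ with $x \in V \subseteq N(x)$ such that for each $y \in V$ some $W \in \WWW(y)$ satisfies $x \in W \subseteq N(x)$. For this $W$ we have that
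\[
V \subseteq N(x) \subseteq N[W] \subseteq N[N(x)] \subseteq U,
\]
as was to be shown.
\end{pf}

\begin{thm}\label{tm-gamma}
\begin{enumerate}
\item\label{tm-gamma-1} A $\gamma$-space has a point-countable base if, and only if, it satisfies~\Gone.
\item\label{tm-gamma-2} A space that satisfies open~\Gone\ and has a $\gamma$-family of size less than $\aleph_\omega$ has a point-countable base.
\end{enumerate}
\end{thm}
\begin{pf}
The nontrivial part of (\ref{tm-gamma-1}) is Proposition~\ref{pn-gamma} for $\kappa = \aleph_0$. For (\ref{tm-gamma-2}) combine the same proposition with Corollary~\ref{cor-gap}.
\end{pf}

\subsection{Spaces of small Noetherian type}\label{ssec-noeth}

Instead of counting the basic sets that contain a point one may count those that contain a nonempty open set. This leads to a weaker requirement on a base.

\begin{thm}\label{tm-noeth}
Let $X$ satisfy open~\Gone\ and let $n < \omega$. If $X$ has a base $\BBB$ such that each nonempty open set is contained in at most $\aleph_n$ members of $\BBB$, then $X$ has a point-countable base.
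\end{thm}
\begin{pf}
Let $\WWW$ be an open $\aleph_0$-system with Property~\Gone. Then
\[
A(y) = \set{B \in \BBB}{Q \subseteq B \text{, for some nonempty $Q \in \WWW(y)$}}
\]
defines an $\aleph_n$-assignment. If $x \in B \in \BBB$, then $B \in A(y)$, for all $y$ near $x$. Hence, $A^\circ$ is basic at every point. By Lemma~\ref{lem-base}(\ref{lem-base-2}), $\pw(X) \le \aleph_n$, and Corollary~\ref{cor-gap} applies.
\end{pf}

\subsection{Unions of subspaces}\label{ssec-union}

We first show that Lemma~\ref{lem-base}(\ref{lem-base-2}) can be reversed.

\begin{lem}\label{lem-ext}
Let $X$ have an open $\kappa$-system with Property~\Gone\ and let $Y$ be a subspace with $\pw(Y) \le \kappa$. Then there is an l.s.c.\ $\kappa$-assignment on $X$ that is basic at every point of $Y$.
\end{lem}
\begin{pf}
Let $\WWW$ be the system and $\BBB$ a base of $Y$ of order at most $\kappa$ with $\emptyset \notin \BBB$. Choose a point $d_B$ in each $B \in \BBB$, and a point $q(Q) \in Q \cap Y$ for each set $Q$ that meets $Y$. Then
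\[
A(y) = \set{d_B}{B \in \BBB \text{ and } q(Q) \in B \text{, for some $Q \in \WWW(y)$ meeting $Y$}}
\]
defines a $\kappa$-assignment into $X$.

Let $x \in Y$ and let $U$ be an open neighbourhood of $x$ in $X$. Choose $B \in \BBB$ with $x \in B \subseteq U$ and an open subset $O$ of $X$ with $B = O \cap Y$. For all $y$ near $x$ there is some $Q \in \WWW(y)$ with $x \in Q \subseteq O$. Then $q(Q) \in B$ and hence $d_B \in A(y)$. So, $d_B \in A^\circ(x) \cap U$. This shows that $x \in \overline{A^\circ(x)}$, and the statement follows with Lemma~\ref{lem-base}(\ref{lem-base-3}).
\end{pf}

\begin{pn}\label{pn-union}
Let $X$ have an open $\kappa$-system with Property~\Gone. Then each of the following assumptions implies that $\pw(X) \le \kappa$.
\begin{enumerate}
\item\label{pn-union-1} $X$ is the union of at most $\kappa$ subspaces of point-weight at most $\kappa$.
\item\label{pn-union-2} There is a neighbournet $N$ such that, for every $d \in X$, the subspace $N^{-1}(d) = \set{x \in X}{d \in N(x)}$ has point-weight at most $\kappa$.
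\end{enumerate}
\end{pn}
\begin{pf}
(\ref{pn-union-1}) Apply Lemma~\ref{lem-ext} to each of the subspaces. The union of the resulting assignments is an l.s.c.\ $\kappa$-assignment that is basic at every point. Now use Lemma~\ref{lem-base}(\ref{lem-base-2}).

(\ref{pn-union-2}) Let $\WWW$ be the system. By Lemma~\ref{lem-ext} there are l.s.c.\ $\kappa$-assignments $b_d$ $(d \in X)$ such that $b_d$ is basic at every point of $N^{-1}(d)$. With $b_d^*$ as in Lemma~\ref{lem-star}, $(X, (b_d^*)_{d \in X}, \WWW)$ is a $\kappa$-search scheme. Let $g$ be the assignment given by Proposition~\ref{pn-select}.

Let $U$ be open with $x \in U \subseteq N(x)$. If $d \in U$, then $x \in N^{-1}(d)$, whence $b_d$ is basic at $x$. By Lemma~\ref{lem-star} some element of $b_d^*(x)$ is thus secured in $U$ at $x$. So, $U$ is recurrent at $x$ and therefore meets $g(x)$. It follows that $x \in \overline{g(x)}$, for all $x$, and we conclude with Lemma~\ref{lem-base}(\ref{lem-base-3},\ref{lem-base-2}).
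\end{pf}

Observe that in (\ref{pn-union-2}) the number of subspaces is not restricted.

\begin{thm}\label{tm-union}
Let $X$ satisfy open~\Gone. Then the following statements are equivalent:
\begin{enumerate}
\item\label{tm-union-1} $X$ has a point-countable base.
\item\label{tm-union-2} $X$ is the union of fewer than $\aleph_\omega$ subspaces, each of point-weight less than $\aleph_\omega$.
\item\label{tm-union-3} There is a neighbournet $N$ such that $\pw(N^{-1}(d)) < \aleph_\omega$, for all $d \in X$.
\end{enumerate}
\end{thm}
\begin{pf}
Clearly, (\ref{tm-union-1}) implies the other two statements. The subspaces occurring in (\ref{tm-union-2}) and (\ref{tm-union-3}) inherit open~\Gone. By Corollary~\ref{cor-gap} they have point-countable bases. In case~(\ref{tm-union-2}) we therefore obtain with Proposition~\ref{pn-union}(\ref{pn-union-1}) that $\pw(X) < \aleph_\omega$, and Corollary~\ref{cor-gap} applies once more. In case~(\ref{tm-union-3}) use Proposition~\ref{pn-union}(\ref{pn-union-2}) with $\kappa = \aleph_0$.
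\end{pf}

Finally, we determine at which cardinals the problem could first fail.

\begin{thm}\label{tm-min}
Suppose that some space satisfies open~\Gone\ and has no point-countable base, and let $\lambda$ be the least point-weight of such a space. Then $\lambda$ is weakly inaccessible or singular of countable cofinality.
\end{thm}
\begin{pf}
Let $X$ be such a space with $\pw(X) = \lambda$. By Corollary~\ref{cor-gap}, $\lambda$ is an uncountable limit cardinal. Assume that $\aleph_0 < \cf \lambda < \lambda$, and let $(\mu_i)_{i < \cf \lambda}$ be a cofinal sequence of infinite cardinals below $\lambda$.

By Lemma~\ref{lem-base}(\ref{lem-base-1}) and Proposition~\ref{pn-decomp} there are l.s.c.\ $\aleph_0$-assignments $b_\xi$ $(\xi < \lambda)$ into $\OOO(X)$ the union of which is basic at every point. Let $X_i$ be the set of points at which the union of the $b_\xi$ with $\xi < \mu_i$ is basic. Because of open~\Gone, $X$ is first countable. So, at any given point countably many of the $b_\xi$ suffice. As $\cf \lambda$ is uncountable, it follows that the $X_i$ cover $X$.

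With Lemma~\ref{lem-base}(\ref{lem-base-2}) we have that $\pw(X_i) \le \mu_i < \lambda$. By the minimality of $\lambda$, each $X_i$ has a point-countable base. Proposition~\ref{pn-union}(\ref{pn-union-1}) now yields that $\pw(X) \le \cf \lambda < \lambda$, a contradiction.
\end{pf}

\section{Conclusion}\label{sec-conc}

A point-countable base provides nearby points with common witnesses, whereas open~(G) only provides each point with witnesses of its own. Proposition~\ref{pn-select} turns individual witnesses into common ones whenever the target set is recurrent. Two sources of recurrence have been exhibited. The two-point condition makes the set of points having a witness recurrent, and this characterises the spaces with a point-countable base. Open~(G) makes final segments of ordinals recurrent, and this lowers the order of a base from $\kappa^+$ to $\kappa$.

The general problem is not decided by these arguments. Condition~\Gtwo\ is needed in Lemma~\ref{lem-rec} because the set $V$ obtained from Lemma~\ref{lem-refine} is only known to contain $x$. Under open~(G) alone the points of $V$ might have witnesses for some other point, but not for $x$. Theorem~\ref{tm-gap}, in turn, can only be applied finitely often. By Theorem~\ref{tm-min}, a complete positive solution would follow if bases of order $\lambda$ could be replaced by bases of smaller order whenever $\lambda$ is weakly inaccessible or singular of countable cofinality.

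\end{document}
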